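\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vect}{\operatorname{vec}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Bias and Strong Parallel Repetition for Entangled\\ $3$-Player $\XOR$ Games with Rectangular Questions}
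\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $3$-player $\XOR$ game $\cG$, each player receives a question and returns a bit, and the players win if the bits have a prescribed parity. Write $\beta(\cG)$ and $\beta^*(\cG)$ for the largest bias of classical and of entangled players. Bri\"et and Vidick asked whether $\beta^*$ can stay bounded away from $0$ while $\beta$ tends to $0$.

We show that this is impossible if every two questions are independent given their common part. This condition holds whenever the questions are homomorphic images of a random element of a finite group, and in particular for all systems of linear forms. The parity constraints may be arbitrary. For such games,
\[
\beta(\cG)\ge \tfrac14\beta^*(\cG)^{64}
\qquad\text{and}\qquad
\beta^*(\cG^{\oplus n})\le\beta^*(\cG)^{n/64}.
\]
For answers in any finite Abelian group, we prove the strong parallel repetition bound $\val^*(\cG^{\otimes n})\le\val^*(\cG)^{n/128}$. None of these bounds depends on the size of the game. Finally, for every $\XOR$ game, with any number of players and any question distribution, the classical and entangled biases of $\cG^{\oplus n}$ have the same exponential rate.
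\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A $k$-player $\XOR$ game $\cG$ over a finite Abelian group $\cA$ is given by a finitely supported distribution on tuples $(x_1,\dots,x_k,t)$ with $t\in\cA$. Player $j$ sees $x_j$ and answers $a_j\in\cA$, and the players win if $a_1+\dots+a_k=t$. Entangled players obtain their answers by measuring their parts of a shared finite-dimensional state. The supremum of their winning probability is denoted $\val^*(\cG)$. We call $\cG$ \emph{binary} if $\cA=\Z_2$. In that case the \emph{bias} of a strategy is its winning probability minus its losing probability, and $\beta(\cG)$ and $\beta^*(\cG)$ denote the optimal classical and entangled biases.

There are two standard ways to repeat a game. In both, $n$ independent instances are drawn and each player sees all $n$ of their questions. In the \emph{parallel repetition} $\cG^{\otimes n}$, every instance must be won. In the \emph{$\XOR$ repetition} $\cG^{\oplus n}$, each player gives one answer, and the target is the sum of the $n$ targets.

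For two players, binary games obey two laws that do not involve the size of the game. Tsirelson \cite{Tsi87} deduced from Grothendieck's inequality that $\beta^*(\cG)=O(\beta(\cG))$. Cleve, Slofstra, Unger and Upadhyay \cite{CSUU08} proved that $\beta^*(\cG^{\oplus n})=\beta^*(\cG)^n$. Both laws fail for three players, and it is natural to ask what replaces them.

P\'erez-Garc\'ia et al.\ \cite{PWP08} showed that $\beta^*/\beta$ is unbounded for three players, and Bri\"et and Vidick \cite{BV13} gave a quantitative construction. In these examples $\beta^*$ itself tends to $0$. Bri\"et and Vidick asked whether this is necessary, that is, whether $\beta$ is bounded below by a positive function of $\beta^*$ alone. Such bounds are known when the shared state is restricted \cite{PWP08,BBLV13}, and when $\beta^*=1$, by the theorem of Bene Watts and Helton \cite{BWH23}. For unrestricted states, Bannink et al.\ \cite{BBB19} obtained a polynomial bound for games with independent questions. They also treated \emph{line games}, whose questions lie on a random affine line and whose target depends only on its direction, using the inverse theorem for the Gowers norms.

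Palazuelos and Vidick \cite[Problem 3.2]{PV16} asked whether the entangled bias of three-player games obeys a repetition theorem. Zhao, Wang and Huang \cite{ZWH26} recently showed that $\beta^*(\cG^{\oplus 2})$ can exceed $\beta^*(\cG)^2$. Building on the gluing argument of Braverman and Minzer \cite{BM26}, they also showed that $\beta^*(\cG^{\oplus n})$ decays exponentially whenever $\beta^*(\cG)<1$. Their rate is obtained from a refutation of $\cG$, and is not bounded in terms of $\beta^*(\cG)$. A dependence on the size of the game can be real. For classical games with four or more players and general predicates, exponential decay always holds, but its rate must depend on the number of questions (see \cite{Mit26}).

\medskip
We prove that both two-player laws hold for three players, up to an absolute constant in the exponent, for a class of question distributions that contains all those defined by group homomorphisms.

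\subsection{Phase Strategies and Rectangular Distributions}
\label{subsec:defs}

Let $\D$ be the closed unit disk. The \emph{phase bias} of a binary game is
\[
\gamma(\cG):=\max_{f_j\text{ with values in }\D}\ \Big|\E\Big[(-1)^t\prod_{j=1}^k f_j(x_j)\Big]\Big|.
\]
Players can achieve this bias with a GHZ state of one qubit each. It satisfies (Lemma~\ref{lem:phase})
\begin{equation}
\label{eq:phase}
\gamma(\cG)\le\beta^*(\cG)\qquad\text{and}\qquad\gamma(\cG)\le 2^{k-1}\beta(\cG).
\end{equation}
When $k=3$ we write the questions as $x,y,z$.

\begin{definition}[Pairwise-rectangular]
\label{def:rect}
A \emph{label} for a pair of random variables $x,y$ is a random variable $p$ that is a function of $x$, is also a function of $y$, and is such that $x$ and $y$ are independent given $p$. The distribution of $(x,y,z)$ is \emph{pairwise-rectangular} if each of the pairs $(x,y)$, $(x,z)$, $(y,z)$ has a label.
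\end{definition}

Thus each two-player marginal is a mixture of product distributions on rectangles that share no row or column. Constant labels give the pairwise independent distributions, such as the uniform distribution on a Latin square. The number-on-the-forehead distribution $((u,v),(v,w),(w,u))$, with $u,v,w$ independent, is another example. The main source of examples is algebraic.

\begin{lemma}
\label{lem:group}
Let $\phi_1,\phi_2,\phi_3$ be homomorphisms defined on a finite group $H$, and let $s$ be uniform in $H$. Then $(\phi_1(s),\phi_2(s),\phi_3(s))$ is pairwise-rectangular.
\end{lemma}
\begin{proof}
Let $N_j=\ker\phi_j$ and identify $\phi_j(s)$ with $sN_j$. The coset $sN_1N_2$ is a function of $sN_1$ and of $sN_2$. Inside it, every coset of $N_1$ meets every coset of $N_2$ in exactly $|N_1\cap N_2|$ elements. Hence it is a label. The other two pairs are handled in the same way.
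\end{proof}

\subsection{Our Main Results}

\begin{theorem}
\label{thm:main}
Let $\cG$ be a binary $3$-player $\XOR$ game with pairwise-rectangular questions. Then $\beta^*(\cG^{\oplus n})\le\gamma(\cG)^{n/64}$ for all $n\ge1$. Consequently,
\[
\beta(\cG)\ge\tfrac14\beta^*(\cG)^{64}
\qquad\text{and}\qquad
\beta^*(\cG^{\oplus n})\le\beta^*(\cG)^{n/64}.
\]
If the questions are pairwise independent, $64$ can be replaced by $8$.
\end{theorem}

This answers the question of Bri\"et and Vidick negatively for these games. It also gives a robust form of the theorem of \cite{BWH23} for them: if some state achieves bias $1-\varepsilon$, then the three-qubit GHZ state achieves bias at least $1-64\varepsilon$. Our second result concerns winning all instances, and allows the games to differ.

\begin{theorem}
\label{thm:parrep}
Let $\cG_1,\dots,\cG_n$ be $3$-player $\XOR$ games over arbitrary finite Abelian groups, each with pairwise-rectangular questions. Then
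\[
\val^*(\cG_1\otimes\dots\otimes\cG_n)\le\prod_{i=1}^n\val^*(\cG_i)^{1/128}.
\]
If the questions of each game are pairwise independent, $128$ can be replaced by $16$.
\end{theorem}

Our third result makes no assumption on the questions. Classical biases are supermultiplicative under $\XOR$ repetition, so we may define
\[
\rho(\cG):=\lim_{n\to\infty}\beta(\cG^{\oplus n})^{1/n}=\sup_n\beta(\cG^{\oplus n})^{1/n}.
\]

\begin{theorem}
\label{thm:rate}
For every binary $k$-player $\XOR$ game $\cG$ and every $n\ge 1$, we have $\beta^*(\cG^{\oplus n})\le\rho(\cG)^n$. Hence $\lim_n\beta^*(\cG^{\oplus n})^{1/n}=\rho(\cG)$.
\end{theorem}

Zhao, Wang and Huang \cite{ZWH26} showed that for a family of games on odd cycles of length $m$, the two rates agree up to $O(m^{-4})$. By Theorem~\ref{thm:rate} they agree exactly, and for every game.

\subsection{Discussion of Rectangularity}
\label{subsec:discussion}

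We do not resolve the question of Bri\"et and Vidick for arbitrary three-player distributions, and we do not obtain a size-independent repetition theorem for them. Our argument does extend to dense parts of rectangular distributions.

\begin{corollary}
\label{cor:dense}
Let $\cG$ be a binary $3$-player game with question distribution $\mu$. If $\mu\le K\nu$ pointwise for a pairwise-rectangular distribution $\nu$, then $\beta(\cG)\ge\beta^*(\cG)^{64}/(4K^{63})$.
\end{corollary}

So the questions of a three-player counterexample cannot be dense in any such distribution. A typical case beyond our reach is that in which the two-player marginals are sparse expanders. All our results concern finite-dimensional tensor-product strategies, and we have not optimized the exponents.

\section{Overview of the Proofs}
\label{sec:overview}

\subsection{Step 1: From Games to Correlations}

It is convenient to allow complex targets. A \emph{system} $\cS$ is a finitely supported random tuple $(x_1,\dots,x_k,T)$ with $T\in\D$. Define
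\[
\gamma(\cS):=\max_{|f_j|\le1}\Big|\E\Big[T\prod_j f_j(x_j)\Big]\Big|,
\qquad
\gamma^*(\cS):=\sup_{\|A_j(\cdot)\|\le1}\Big\|\E\Big[T\bigotimes_j A_j(x_j)\Big]\Big\|.
\]
Here $A_j$ takes values in $d_j\times d_j$ complex matrices for an arbitrary $d_j$, and $\|\cdot\|$ is the operator norm. The product $\cS\otimes\cS'$ draws the two systems independently, gives each player both of their questions, and multiplies the targets. The conjugate $\overline{\cS}$ has target $\overline T$. Theorems~\ref{thm:main} and~\ref{thm:parrep} follow from one inequality for systems.

\begin{theorem}
\label{thm:rect}
If $\cS_1,\dots,\cS_m$ are $3$-player systems with pairwise-rectangular questions, then
\[
\gamma^*(\cS_1\otimes\dots\otimes\cS_m)\le\prod_{l=1}^m\gamma(\cS_l)^{1/64}.
\]
\end{theorem}

For Theorem~\ref{thm:parrep}, we expand the winning probability in characters, as in \cite{CSUU08,BBK25}.

\subsection{Step 2: Removing the Labels}

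Suppose that Alice and Bob have a nonconstant label. An application of Cauchy--Schwarz removes Alice and introduces second copies of Bob and Charlie. We sample the copies so that the question of the second Bob depends only on the label. The first Bob can then play for both, while the second Charlie takes Alice's seat. The resulting system again has three players, and one more pair of questions is independent. After three such steps the questions are pairwise independent.

The scheme of making two questions independent by Cauchy--Schwarz, and then tensorizing an $L_2$ bound, appears in the classical setting in \cite{BKM23,BBK25}. The doubling of the other players is the gluing operation of \cite{BM26}. Its validity for entangled players comes from Haagerup's inequality, as in \cite{DSV15,ZWH26}.

\subsection{Step 3: Removing the Entanglement}

The rest of the argument works for any number of players. Say that the questions are \emph{$p$-hypercontractive} if
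\begin{equation}
\label{eq:hyper}
\E\Big[\prod_j|f_j(x_j)|\Big]\le\prod_j\|f_j\|_p\qquad\text{for all }f_1,\dots,f_k,
\end{equation}
where norms are taken with respect to the marginals. Three pairwise independent questions satisfy this with $p=3/2$. More generally, $h$-wise independent questions satisfy it with $p=k/h$ (Lemma~\ref{lem:wise}).

\begin{theorem}
\label{thm:hyper}
Let $1\le p<2$. If $\cS_1,\dots,\cS_m$ are $k$-player systems with $p$-hypercontractive questions, then
\[
\gamma^*(\cS_1\otimes\dots\otimes\cS_m)\le\prod_{l=1}^m\gamma(\cS_l)^{(2-p)/4}.
\]
\end{theorem}

To prove it, we turn an entangled strategy for $\cS$ into a scalar strategy for $(\cS\otimes\overline{\cS})^{\otimes n}$. Each player multiplies their $2n$ matrices in order and returns the normalized trace. This loses a factor of the dimension, but only once, so the loss disappears in the $n$-th root. The same observation proves Theorem~\ref{thm:rate}.

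\subsection{Step 4: Symmetrizing an Optimal Strategy}

It remains to pass from many copies back to one. We relax the scalar strategies to unit vectors in $L_2$. After splitting the copies into two conjugate halves, each strategy is a matrix, and replacing all of them by their absolute values preserves optimality. This is the reflection positivity argument familiar from Lieb's work \cite{Lie89}. We find an optimum that is positive for many splittings at once, which makes it invariant under permutations of the $n$ conjugate pairs. Such a vector is a combination of tensor powers with only polynomial total weight, so a single pair of copies determines the rate.

\section{Preliminaries}
\label{sec:prelim}

\subsection{General Notation and Standard Facts}

We write $[n]=\{1,\dots,n\}$. Questions of probability zero are deleted from the alphabets. For a matrix $A$, we write $\overline A$ for its entrywise conjugate and $A^*$ for its adjoint. Besides $\gamma$ and $\gamma^*$ we use
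\[
N(\cS):=\max_{\|f_j\|_2\le1}\Big|\E\Big[T\prod_j f_j(x_j)\Big]\Big|,
\]
where the $f_j$ are complex-valued. Clearly $\gamma(\cS)\le N(\cS)$.

\begin{fact}[{Haagerup \cite[Lemma 2.4]{Haa85}}]
\label{fact:haagerup}
For finite families of square matrices $(A_i)$ and $(B_i)$,
\[
\Big\|\sum_i A_i\otimes B_i\Big\|^2\le\Big\|\sum_iA_i\otimes\overline{A_i}\Big\|\cdot\Big\|\sum_iB_i\otimes\overline{B_i}\Big\|.
\]
\end{fact}

\begin{fact}[see \cite{Har13}]
\label{fact:sym}
The orthogonal projection onto the permutation-invariant subspace of $(\C^d)^{\otimes n}$ equals $\binom{n+d-1}{n}\E_v[(vv^*)^{\otimes n}]$, where $v$ is a uniformly random unit vector. The binomial coefficient is at most $(n+1)^d$.
\end{fact}

\begin{lemma}
\label{lem:wise}
If every $h$ of the $k$ questions are independent, then \eqref{eq:hyper} holds with $p=k/h$.
\end{lemma}
\begin{proof}
Let $W_1,\dots,W_k$ be the cyclic intervals of length $h$ in $[k]$, listed by starting point. Each index lies in $h$ of them. By H\"older's inequality and independence,
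\[
\E\prod_j|f_j|=\E\prod_{i=1}^k\prod_{j\in W_i}|f_j|^{1/h}
\le\prod_{i=1}^k\Big(\prod_{j\in W_i}\E|f_j|^{k/h}\Big)^{1/k}=\prod_j\|f_j\|_{k/h}.\qedhere
\]
\end{proof}

\subsection{Strategies from Phases}

A binary game defines a system with $T=(-1)^t$. Under this identification, $\XOR$ repetition is the product of systems, and $\beta^*\le\gamma^*$. By convexity, the maximum defining $\gamma(\cS)$ is attained by functions of modulus one. After rotating $f_1$, we may assume that the optimal expectation is a nonnegative real number.

\begin{lemma}
\label{lem:phase}
The inequalities \eqref{eq:phase} hold for every binary game.
\end{lemma}
\begin{proof}
Take optimal $f_j$ as above. On the state $(|0\rangle^{\otimes k}+|1\rangle^{\otimes k})/\sqrt2$, let player $j$ measure the observable $f_j(x_j)|0\rangle\langle1|+\overline{f_j(x_j)}|1\rangle\langle0|$. The product of the outcomes has mean $\Re\prod_jf_j(x_j)$, which gives the first inequality. For the second, expand $\Re\prod_jf_j$ as a signed sum of $2^{k-1}$ products of real and imaginary parts. Each factor takes values in $[-1,1]$, so each product has correlation at most $\beta(\cG)$ with the target in absolute value.
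\end{proof}

For a game $\cG$ over $\cA$ and a character $\chi$ of $\cA$, let $\cG_\chi$ be the system with $T=\chi(t)$.

\begin{lemma}
\label{lem:ghz}
$\val^*(\cG)\ge\big(\E_\chi\,\gamma(\cG_\chi)\big)^2$, where $\chi$ is a uniformly random character.
\end{lemma}
\begin{proof}
For each $\chi$, take optimal functions $f_{j,\chi}$ as above. The players share $|\cA|^{-1/2}\sum_\chi|\chi\rangle^{\otimes k}$. Player $j$ applies $|\chi\rangle\mapsto f_{j,\chi}(x_j)|\chi\rangle$ and measures in the basis $|\cA|^{-1/2}\sum_\chi\overline{\chi(a)}|\chi\rangle$, $a\in\cA$. The outcome $(a_1,\dots,a_k)$ has amplitude
\[
|\cA|^{-(k+1)/2}\sum_\chi\chi(a_1+\dots+a_k)\prod_jf_{j,\chi}(x_j).
\]
There are $|\cA|^{k-1}$ outcomes with sum $t$. So, given the questions and $t$, the players win with probability $|\E_\chi[\chi(t)\prod_jf_{j,\chi}(x_j)]|^2$. Now average and apply Jensen's inequality.
\end{proof}

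\section{Rectangular Questions: Reductions}
\label{sec:reductions}

We first derive the statements about games from Theorem~\ref{thm:rect}, and then derive Theorem~\ref{thm:rect} from Theorem~\ref{thm:hyper}. In the first two proofs $\theta=1/64$. For pairwise independent questions we may take $\theta=1/8$ instead, by Theorem~\ref{thm:hyper} and Lemma~\ref{lem:wise}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\beta^*(\cG^{\oplus n})\le\gamma^*(\cG^{\oplus n})\le\gamma(\cG)^{\theta n}$. The other claims follow from \eqref{eq:phase}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parrep}]
The repeated game is an $\XOR$ game over the product of the answer groups. Its winning condition has indicator $\E_\chi[\chi(t)\prod_j\overline{\chi(a_j)}]$, where $\chi=(\chi_1,\dots,\chi_n)$ is a uniformly random character. If $(M_a)_a$ is a measurement, then $\sum_a\overline{\chi(a)}M_a$ is a contraction. Therefore
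\begin{align*}
\val^*\Big(\bigotimes_i\cG_i\Big)
&\le\E_\chi\,\gamma^*\Big(\bigotimes_i(\cG_i)_{\chi_i}\Big)
\le\prod_i\E_{\chi_i}\big[\gamma((\cG_i)_{\chi_i})^\theta\big]\\
&\le\prod_i\big(\E_{\chi_i}\gamma((\cG_i)_{\chi_i})\big)^\theta
\le\prod_i\val^*(\cG_i)^{\theta/2},
\end{align*}
where the last two steps use Jensen's inequality and Lemma~\ref{lem:ghz}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Draw $w=(x,y,z)$ from $\nu$ and set $T=\frac{\mu(w)}{K\nu(w)}\E[(-1)^t\mid w]$, with $T=0$ if $\mu(w)=0$. This system has $\gamma=\gamma(\cG)/K$ and $\gamma^*\ge\beta^*(\cG)/K$. Theorem~\ref{thm:rect} and \eqref{eq:phase} give $(\beta^*(\cG)/K)^{64}\le4\beta(\cG)/K$.
\end{proof}

For the rest of this section, $p,q,r$ denote labels for the pairs $(x,y)$, $(x,z)$, $(y,z)$, respectively.

\subsection{Making the Labels Independent}

The following is an instance of the double Markov property from information theory.

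\begin{lemma}
\label{lem:common}
There is a random variable $\omega$ that is a function of each of $p,q,r$ separately, such that $p,q,r$ are mutually independent given $\omega$.
\end{lemma}
\begin{proof}
Since $q$ is a function of $x$ and $r$ is a function of $y$, they are independent given $p$. In the same way, any two labels are independent given the third.

Consider the bipartite graph formed by the support of $(p,q)$, and let $\omega$ be the connected component containing the edge $(p,q)$. It is a function of $p$ and a function of $q$. As $p$ and $q$ are independent given $r$, the variable $\omega$ is independent of itself given $r$. Hence it is also a function of $r$.

The law of $r$ given $(p,q)$ equals both its law given $p$ and its law given $q$. This law is therefore constant on each component, so $r$ is independent of $(p,q)$ given $\omega$. It follows that the law of $(p,q)$ given $\omega$ is its law given $r$, which is a product.
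\end{proof}

Since $\omega$ is a function of each label, $p,q,r$ remain labels after conditioning on $\omega$.

\subsection{Removing One Label}

Let $\cS=(x,y,z,T)$ have mutually independent labels. Choose a random \emph{seed} $R$ as follows.
\begin{enumerate}
\item Sample $r'$ from the law of $r$.
\item For every value $\pi$ of $p$, independently sample $y_\pi$ from the law of $y$ given $p=\pi$ and $r=r'$.
\end{enumerate}
The conditioning is legitimate because $p$ and $r$ are independent. For a fixed seed, define a system $\cS_R$ as follows.
\begin{enumerate}
\item Sample $(x,y,z,T)$ from $\cS$, and put $y':=y_p$.
\item With fresh randomness, sample $(z',T')$ from the conditional law, in $\cS$, of the third question and the target given that the first two questions are $x$ and $y'$.
\item Output the questions $(z',y,z)$ and the target $T\overline{T'}$.
\end{enumerate}
The pair $(x,y')$ has positive probability in $\cS$, because its two entries have the same label.

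\begin{lemma}
\label{lem:seed}
For every seed $R$:
\begin{enumerate}
\item In $\cS_R$, the questions $z'$ and $y$ are independent, $q$ is a label for $(z',z)$, and $r$ is a label for $(y,z)$. The joint law of $(q,r)$ is the same as in $\cS$.
\item $\gamma(\cS_R)\le\gamma(\cS)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on a value of $y$ with label $\pi$. Then $x$ has its law given $p=\pi$. This is also its law in $\cS$ given that the second question is $y_\pi$. Hence $z'$ is distributed as the third question of $\cS$ given that the second is $y_\pi$. Since $r$ is a label for the last two questions, this is the law of $z$ given $r=r'$. It does not depend on $y$, so $z'$ and $y$ are independent.

The triple $(x,y',z')$ is in the support of the questions of $\cS$, so $q$ can be read from $z'$. Given $q$, the questions $x$ and $z$ are independent, and $z'$ is generated from $x$ with fresh randomness. Thus $z'$ and $z$ are independent given $q$. The law of $(y,z,q,r)$ has not changed. This proves the first item.

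For the second, let $f,g,h$ take values in $\D$, and put $\widetilde f(x):=\E[\overline{T'}f(z')\mid x]$. Then $|\widetilde f|\le1$ and
\[
\E\big[T\overline{T'}f(z')g(y)h(z)\big]=\E\big[T\widetilde f(x)g(y)h(z)\big].\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:glue}
Let each of $\cS_1,\dots,\cS_m$ have mutually independent labels, and let $R_1,\dots,R_m$ be independent seeds for them. Then
\[
\gamma^*\Big(\bigotimes_l\cS_l\Big)^2\le\E_{R_1,\dots,R_m}\,\gamma^*\Big(\bigotimes_l(\cS_l)_{R_l}\Big).
\]
\end{lemma}
\begin{proof}
First consider one system, and average over its seed. As $p$ and $r$ are independent, $y_\pi$ has the law of $y$ given $p=\pi$. This is the law of $y$ given any $x$ with label $\pi$. The seed is independent of $(x,y,z,T)$. Therefore $(y,z,T)$ and $(y',z',T')$ are independent and identically distributed given $x$. The same then holds in the product. From now on $x,y,z,y',z'$ denote strings of $m$ questions, and $T,T'$ denote products of targets.

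Let $A(x),B(y),C(z)$ be contractions, and put $M(x):=\E[T\,B(y)\otimes C(z)\mid x]$. Apply Fact~\ref{fact:haagerup} to the families $\sqrt{\Pr[x]}\,A(x)$ and $\sqrt{\Pr[x]}\,M(x)$. Since $\|\E[A(x)\otimes\overline{A(x)}]\|\le1$,
\begin{align*}
\big\|\E[A(x)\otimes M(x)]\big\|^2
&\le\big\|\E[M(x)\otimes\overline{M(x)}]\big\|\\
&=\Big\|\E\Big[T\overline{T'}\;\overline{C(z')}\otimes\big(B(y)\otimes\overline{B(y')}\big)\otimes C(z)\Big]\Big\|,
\end{align*}
where we have reordered the tensor factors. Move the expectation over the seeds outside the norm. For fixed seeds $y'$ is a function of $y$, so the middle factor is a contraction that depends only on $y$. The three factors are then admissible in the definition of $\gamma^*(\bigotimes_l(\cS_l)_{R_l})$.
\end{proof}

\subsection{Completing the Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Say that a class of systems has \emph{exponent} $\theta$ if $\gamma^*(\bigotimes_l\cS_l)\le\prod_l\gamma(\cS_l)^\theta$ for every finite list of its members. For a set $J$ of pairs of players, let $\mathcal C_J$ be the class of systems that have mutually independent labels, with constant labels on the pairs outside $J$. We show by induction that $\mathcal C_J$ has exponent $2^{-3-|J|}$.

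The members of $\mathcal C_\emptyset$ have pairwise independent questions. By Lemma~\ref{lem:wise} and Theorem~\ref{thm:hyper}, this class has exponent $1/8$. Now let $J$ be nonempty, and rename the players so that $\{1,2\}\in J$. By the first item of Lemma~\ref{lem:seed}, if $\cS\in\mathcal C_J$ then $\cS_R\in\mathcal C_{J\setminus\{\{1,2\}\}}$. Suppose the latter class has exponent $\theta$. Lemma~\ref{lem:glue} and the second item of Lemma~\ref{lem:seed} give
\[
\gamma^*\Big(\bigotimes_l\cS_l\Big)^2\le\E\prod_l\gamma\big((\cS_l)_{R_l}\big)^\theta\le\prod_l\gamma(\cS_l)^\theta.
\]
This completes the induction. In particular, systems with mutually independent labels have exponent $1/64$.

For a general pairwise-rectangular $\cS_l$, let $\omega_l$ be given by Lemma~\ref{lem:common}. All players know $\omega_l$, so they can use an optimal strategy for each conditioned system $\cS_l|\omega_l$, rotated to have nonnegative value. Thus $\E\,\gamma(\cS_l|\omega_l)\le\gamma(\cS_l)$. The triangle inequality and Jensen's inequality now give
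\[
\gamma^*\Big(\bigotimes_l\cS_l\Big)\le\E\,\gamma^*\Big(\bigotimes_l(\cS_l|\omega_l)\Big)
\le\prod_l\E\big[\gamma(\cS_l|\omega_l)^{1/64}\big]\le\prod_l\gamma(\cS_l)^{1/64}.\qedhere
\]
\end{proof}

\section{Hypercontractive Questions: The Analytic Bound}
\label{sec:analytic}

This section proves Theorem~\ref{thm:rate}, and proves Theorem~\ref{thm:hyper} up to one lemma that is established in Section~\ref{sec:sym}.

\subsection{Traces of Ordered Products}

\begin{lemma}
\label{lem:trace}
Let $\cS$ be any $k$-player system, let $A_j(x_j)$ be $d_j\times d_j$ contractions, and put $K:=\E[T\bigotimes_jA_j(x_j)]$. For all $n\ge1$,
\[
\|K\|^{2n}\le d_1\cdots d_k\cdot\gamma\big((\cS\otimes\overline{\cS})^{\otimes n}\big).
\]
\end{lemma}
\begin{proof}
For a string of $2n$ questions to player $j$, define
\[
f_j(u_1,v_1,\dots,u_n,v_n):=\frac1{d_j}\tr\big(A_j(u_1)A_j(v_1)^*\cdots A_j(u_n)A_j(v_n)^*\big).
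\]
A product of contractions is a contraction, so $|f_j|\le1$. Expand $(KK^*)^n$ using $2n$ independent samples of $\cS$, with targets $T_1,T_1',\dots,T_n,T_n'$. The trace of a tensor product is the product of the traces, so
\[
\|K\|^{2n}\le\tr\big((KK^*)^n\big)=d_1\cdots d_k\cdot\E\Big[\prod_{a=1}^nT_a\overline{T_a'}\cdot\prod_{j=1}^kf_j\Big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Fix an entangled strategy for $\cG^{\oplus m}$ with total dimension $d$ and bias $b\ge0$. The targets are real, so Lemma~\ref{lem:trace} and \eqref{eq:phase} give
\[
b^{2n}\le d\cdot\gamma(\cG^{\oplus2mn})\le d\,2^{k-1}\beta(\cG^{\oplus2mn})\le d\,2^{k-1}\rho(\cG)^{2mn}.
\]
Taking $2n$-th roots and letting $n\to\infty$ yields $b\le\rho(\cG)^m$. Taking the supremum over strategies proves the first claim. The second follows because $\beta\le\beta^*$.
\end{proof}

\subsection{From Many Copies to One}

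The next lemma needs no assumption on the questions.

\begin{lemma}[Symmetrization]
\label{lem:sym}
Let $\cS_1,\dots,\cS_m$ be $k$-player systems. There is a constant $C$, depending only on their alphabets, such that for all $n\ge1$,
\[
N\Big(\bigotimes_{l=1}^m(\cS_l\otimes\overline{\cS_l})^{\otimes n}\Big)\le(n+1)^C\prod_{l=1}^mN(\cS_l\otimes\overline{\cS_l})^n.
\]
\end{lemma}

Hypercontractivity is used only to bound the right-hand side.

\begin{lemma}
\label{lem:two}
If the questions of $\cS$ are $p$-hypercontractive with $1\le p<2$, then
\[
N(\cS\otimes\overline{\cS})\le N(\cS)\le\gamma(\cS)^{1-p/2}.
\]
\end{lemma}
\begin{proof}
Let $F_j(x_j,x_j')$ have $L_2$ norm at most one, and put $g_j(x_j'):=\|F_j(\cdot,x_j')\|_2$. Then $\|g_j\|_p\le\|g_j\|_2\le1$. Conditioning on the second copy and using \eqref{eq:hyper},
\[
\Big|\E\Big[T\overline{T'}\prod_jF_j(x_j,x_j')\Big]\Big|\le N(\cS)\cdot\E\prod_jg_j(x_j')\le N(\cS).
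\]

The second inequality is multilinear Riesz--Thorin interpolation. Given $f_j$ with $\|f_j\|_2\le1$, let $f_{j,\zeta}:=(f_j/|f_j|)\,|f_j|^{2\zeta/p}$ for $\zeta\in\C$, interpreted as $0$ where $f_j=0$. The function $\varphi(\zeta):=\E[T\prod_jf_{j,\zeta}(x_j)]$ is entire and is bounded on the strip $0\le\Re\zeta\le1$. When $\Re\zeta=0$ we have $|f_{j,\zeta}|\le1$, so $|\varphi(\zeta)|\le\gamma(\cS)$. When $\Re\zeta=1$ we have $\|f_{j,\zeta}\|_p\le1$, so $|\varphi(\zeta)|\le1$ by \eqref{eq:hyper}. The three-lines theorem gives $|\varphi(p/2)|\le\gamma(\cS)^{1-p/2}$, and $f_{j,p/2}=f_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $\cS=\bigotimes_l\cS_l$. Fix contractions for $\cS$ with total dimension $d$, and let $K$ be as in Lemma~\ref{lem:trace}. By that lemma, the inequality $\gamma\le N$, and Lemmas~\ref{lem:sym} and~\ref{lem:two},
\[
\|K\|^{2n}\le d\cdot N\big((\cS\otimes\overline{\cS})^{\otimes n}\big)\le d\,(n+1)^C\prod_l\gamma(\cS_l)^{(1-p/2)n}.
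\]
Take $2n$-th roots and let $n\to\infty$. This gives $\|K\|\le\prod_l\gamma(\cS_l)^{(2-p)/4}$ for every choice of contractions.
\end{proof}

\section{Symmetrization}
\label{sec:sym}

We now prove Lemma~\ref{lem:sym}. It is a weak multiplicativity statement for injective tensor norms, of the kind studied by Montanaro \cite{Mon13}. The importance of pairing a tensor with its conjugate goes back to Hayden and Winter \cite{HW08}. We use the lemma only as a tool, and claim no priority for it.

Let $X_{l,j}$ be the alphabet of player $j$ in $\cS_l$. Associate with $\cS_l$ the tensor
\[
t_l(x_1,\dots,x_k):=\frac{\Pr[x_1,\dots,x_k]\cdot\E[T\mid x_1,\dots,x_k]}{\prod_j\sqrt{\Pr[x_j]}}.
\]
Index the copies by $I:=[m]\times[n]\times\{+,-\}$. For $i=(l,a,+)$ put $t_i:=t_l$, and for $i=(l,a,-)$ put $t_i:=\overline{t_l}$. We refer to these two positions as the \emph{pair} $(l,a)$. Let $\Omega_j:=\prod_{(l,a,\pm)\in I}X_{l,j}$. For $F=(F_1,\dots,F_k)$ with $F_j\in\C^{\Omega_j}$, define
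\[
\Lambda(F):=\sum_{w^1\in\Omega_1,\dots,w^k\in\Omega_k}\ \prod_{i\in I}t_i(w^1_i,\dots,w^k_i)\prod_{j=1}^kF_j(w^j).
\]
After absorbing square roots of the marginals into the functions, the left-hand side of Lemma~\ref{lem:sym} is the maximum $M$ of $|\Lambda(F)|$ over tuples of Euclidean unit vectors. We may assume that $M>0$. A tuple of unit vectors attaining $M$ is called \emph{optimal}.

\subsection{Reflections}

A \emph{reflection} consists of an involution $\sigma$ of $I$ that preserves $l$ and reverses the sign, together with a set $S\subseteq I$ containing one element of each orbit of $\sigma$. It turns $F_j$ into a square matrix of the same Euclidean norm:
\[
F_j^\sigma(u,v):=F_j(w),\qquad\text{where }w_i=u_i\text{ and }w_{\sigma(i)}=v_i\text{ for }i\in S.
\]
Let $\xi(u^1,\dots,u^k):=\prod_{i\in S}\overline{t_i(u^1_i,\dots,u^k_i)}$. Since $t_{\sigma(i)}=\overline{t_i}$,
\begin{equation}
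\label{eq:form}
\Lambda(F)=\xi^*\big(F_1^\sigma\otimes\dots\otimes F_k^\sigma\big)\xi.
\end{equation}
Take singular value decompositions $F_j^\sigma=\sum_es_{j,e}\,g_{j,e}h_{j,e}^*$ with $s_{j,e}>0$. Define two new tuples of unit vectors $G$ and $H$ by
\begin{equation}
\label{eq:mirror}
G_j^\sigma:=\sum_es_{j,e}\,g_{j,e}g_{j,e}^*,\qquad H_j^\sigma:=\sum_es_{j,e}\,h_{j,e}h_{j,e}^*.
\end{equation}

\begin{lemma}
\label{lem:mirror}
If $F$ is optimal, then so are $G$ and $H$.
\end{lemma}
\begin{proof}
For $\mathbf e=(e_1,\dots,e_k)$ write $s_{\mathbf e}=\prod_js_{j,e_j}$, $g_{\mathbf e}=\bigotimes_jg_{j,e_j}$ and $h_{\mathbf e}=\bigotimes_jh_{j,e_j}$. By \eqref{eq:form} and Cauchy--Schwarz,
\[
M^2=\Big|\sum_{\mathbf e}s_{\mathbf e}(\xi^*g_{\mathbf e})(h_{\mathbf e}^*\xi)\Big|^2
\le\Big(\sum_{\mathbf e}s_{\mathbf e}|\xi^*g_{\mathbf e}|^2\Big)\Big(\sum_{\mathbf e}s_{\mathbf e}|\xi^*h_{\mathbf e}|^2\Big)=\Lambda(G)\Lambda(H).
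\]
Both factors lie in $[0,M]$, so both equal $M$.
\end{proof}

\subsection{A Positive Definite Reference Vector}

We use the following \emph{basic reflections}.
\begin{itemize}
\item The reflection $\sigma_0$ exchanges $(l,a,+)$ and $(l,a,-)$ for all $l,a$. Its set $S$ consists of the positions with sign $+$.
\item For $l\in[m]$ and $1\le a<n$, the reflection $\sigma_{l,a}$ exchanges $(l,a,\pm)$ with $(l,a+1,\mp)$, and agrees with $\sigma_0$ on all other pairs. Its set $S$ consists of both positions of the pair $(l,a)$, and the $+$ position of every pair other than $(l,a)$ and $(l,a+1)$.
\end{itemize}
The composition $\sigma_{l,a}\sigma_0$ exchanges the pairs $(l,a)$ and $(l,a+1)$, preserving signs, and fixes every other position.

\begin{lemma}
\label{lem:reference}
For each $j$ there is $\Phi_j\in\C^{\Omega_j}$ such that $\Phi_j^\sigma$ is positive definite for every basic reflection $\sigma$.
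\end{lemma}
\begin{proof}
For each $l$, choose a finite set $\cP_l$ of positive definite Hermitian matrices that spans $\C^{X_{l,j}\times X_{l,j}}$ over $\C$. Put
\[
\Phi_j(w):=\prod_{l=1}^m\ \sum_{P\in\cP_l}\ \prod_{a=1}^nP(w_{l,a,+},w_{l,a,-}).
\]
Then $\Phi_j^{\sigma_0}=\bigotimes_l\sum_{P\in\cP_l}P^{\otimes n}$, which is positive definite.

Now take $\sigma=\sigma_{l,a}$, and write $u_\pm,v_\pm$ for the coordinates of the row and column indices at $(l,a,\pm)$. The pair $(l,a)$ contributes $P(u_+,u_-)$. The pair $(l,a+1)$ contributes $P(v_-,v_+)=\overline{P(v_+,v_-)}$. So the $l$-th tensor factor of $\Phi_j^\sigma$ is
\[
\sum_{P\in\cP_l}\vect(P)\vect(P)^*\otimes P^{\otimes(n-2)},
\]
where $\vect(P)$ is $P$ viewed as a vector, and the other factors are as for $\sigma_0$. Each $P^{\otimes(n-2)}$ dominates a positive multiple of the identity, and the vectors $\vect(P)$ span their space. Hence this factor is positive definite as well.
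\end{proof}

\subsection{Finding a Symmetric Optimum}

\begin{lemma}
\label{lem:invariant}
There is an optimal tuple $F$ such that, for every $l$, each $F_j$ is invariant under all permutations of the pairs $(l,1),\dots,(l,n)$.
\end{lemma}
\begin{proof}
The set of optimal tuples is compact. Choose $F$ in it to maximize
\[
\Psi(F):=\sum_j\Re\sum_{w\in\Omega_j}\overline{\Phi_j(w)}F_j(w).
\]
Fix a basic reflection $\sigma$. Since $\Phi_j^\sigma$ is Hermitian, we have $\Psi(F)=\sum_j\Re\tr(\Phi_j^\sigma F_j^\sigma)$, and the same formula holds for every other tuple. With $G$ and $H$ as in \eqref{eq:mirror}, this gives
\[
\Psi(G)+\Psi(H)-2\Psi(F)=\sum_{j,e}s_{j,e}\,(g_{j,e}-h_{j,e})^*\,\Phi_j^\sigma\,(g_{j,e}-h_{j,e}).
\]
By Lemma~\ref{lem:mirror} and the choice of $F$, the left-hand side is at most $0$. By Lemma~\ref{lem:reference}, this forces $g_{j,e}=h_{j,e}$ for all $j$ and $e$. So $F_j^\sigma$ is Hermitian, that is,
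\[
F_j(w\circ\sigma)=\overline{F_j(w)}\qquad\text{for all }w\in\Omega_j.
\]
The tuple $F$ was chosen independently of $\sigma$, so this identity holds for all basic reflections. Applying it twice shows that $F_j$ is invariant under $\sigma_{l,a}\sigma_0$. These adjacent transpositions generate all the required permutations.
\end{proof}

The last step is the usual passage from symmetric vectors to tensor powers, as in the postselection technique of \cite{CKR09}.

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
Take $F$ from Lemma~\ref{lem:invariant}, and let $V_{l,j}:=\C^{X_{l,j}\times X_{l,j}}$. The vector $F_j\in\bigotimes_lV_{l,j}^{\otimes n}$ is fixed by the symmetric projection on each $V_{l,j}^{\otimes n}$. By Fact~\ref{fact:sym},
\[
F_j=D_j\cdot\E\big[(U_j^*F_j)\,U_j\big],\qquad U_j:=\bigotimes_lv_{l,j}^{\otimes n},
\]
where the $v_{l,j}\in V_{l,j}$ are independent random unit vectors and $D_j\le\prod_l(n+1)^{|X_{l,j}|^2}$. We have $|U_j^*F_j|\le1$.

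The value $\Lambda(U_1,\dots,U_k)$ is a product of one factor for each pair $(l,a)$. That factor is the $k$-linear form of $\cS_l\otimes\overline{\cS_l}$ evaluated at the unit vectors $v_{l,1},\dots,v_{l,k}$, so its modulus is at most $N(\cS_l\otimes\overline{\cS_l})$. By multilinearity,
\[
M=|\Lambda(F)|\le D_1\cdots D_k\prod_lN(\cS_l\otimes\overline{\cS_l})^n.
\]
This is the lemma, with $C=\sum_{l,j}|X_{l,j}|^2$.
\end{proof}

\end{document}
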